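\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\PP}{\mathbb P}

\begin{document}
\title[Associativity on strict Del Pezzo surfaces]
{A Short Proof of Quantum Associativity for Strict Del Pezzo Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crauder and Miranda showed that the quantum product defined by the nodal
rational curves on a Del Pezzo surface is associative when $-K$ is very
ample. This note gives a short proof. Replacing each point class by the
exceptional curve of a new blowup turns every associativity equation into
the same quadratic identity, for a class of anticanonical degree two. That
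identity is checked on a conic bundle and on the plane blown up at seven
points. No moduli space of maps and no table of relevant classes is needed.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Our aim is a short and self-contained proof of the theorem of Crauder and
Miranda \cite[\S9]{CM} that the quantum product of a strict Del Pezzo surface
is associative. ``Strict'' means that $-K$ is very ample, so the surfaces are
$\PP^2$, $\mathbb F_0=\PP^1\times\PP^1$, and the Del Pezzo blowups
$X_1,\dots,X_6$ of the plane. We keep their definition of the product, by loci
of rational curves in linear systems. We make no genericity assumption on the
surface and use none of their results.

The proof in \cite{CM} reduces to the cubic surface by a functoriality
property and tabulates the $370$ nonzero classes that contribute there. It
then verifies five separate identities, using the incidences among lines,
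conics and tritangent planes. The theorem also follows from the general theory
of Gromov--Witten invariants \cite{KM}, in its symplectic form \cite{RT} or its
algebraic form \cite{B,LT}, once the invariants are shown to count curves
\cite{GP}. That route gives far more, but it needs a compactified space of
maps, a fundamental class on it, and a splitting formula along its boundary.
The proof below uses only classical surface theory and has one identity to
verify.

Section \ref{secdef} recalls the definition of the product. In Section
\ref{secrel} we characterize the contributing classes by Riemann--Roch, and in
Section \ref{secform} we compute the product. The resulting formula is that of
\cite[\S5]{CM}, and the number $12$ in it comes from the same Euler number
count as in \cite[\S9]{CM}.

Section \ref{secid} proves the identity, which is a form of the associativity
equation for four divisors. Its conic bundle case is a shorter version of the
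treatment of three divisors in \cite[\S9]{CM}. Its other case is the classical
formula for the second moment of the $56$ minuscule weights of $E_7$. The idea
of reading such equations as intersection computations on a ruled surface,
with assigned points giving sections, belongs to the rational fibration method
of Caporaso and Harris \cite{CH}. Their method rests on the local structure of
Severi varieties at reducible curves, which we do not need.

In Section \ref{secassoc} we show that every associativity equation is, term
by term, an instance of this identity on a blowup of the surface at no more
than two points. It is well known that a point condition can be traded for a
blowup without changing a count of curves; see \cite[\S11]{CM}, property (P5)
of \cite{GP}, and \cite{G}. Kresch \cite{K} found algebraic dependencies among
the associativity equations of a fixed surface, taking as input the lowest
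equations with no point class or one. What we add is to make the trade inside
the associativity equations, so that those containing point classes need no
separate proof. The argument says nothing about arbitrary rational surfaces,
for which \cite[\S10]{CM} proposes a conjectural approach.

\section{Three-point classes and the quantum product}
\label{secdef}

We work over $\mathbb C$. Let $X$ be a strict Del Pezzo surface. Then
\[
H^*(X,\mathbb Z)=\mathbb Z\,1\oplus\Pic X\oplus\mathbb Z\,p,
\]
where $1$ is the fundamental class and $p$ is the class of a point. A dot
denotes the Poincar\'e pairing. In particular $p\cdot p=0$, and $p\cdot D=0$
for a divisor $D$.

For $0\ne\beta\in\Pic X$, let $\cR_\beta\subset|\beta|$ be the locus of
integral rational curves whose singularities, if any, are nodes. Let
$\cS_\beta\subset|\beta|\times X^3$ consist of the $(C,P_1,P_2,P_3)$ with
$C\in\cR_\beta$ and the $P_i$ distinct smooth points of $C$. Following
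\cite{CM}, call $\beta$ \emph{relevant} if $\cR_\beta\neq\emptyset$ and
$\dim\cS_\beta\le6$, that is, $\dim\cR_\beta\le3$. Its \emph{three-point
class} $A_\beta$ is the push-forward of $[\overline{\cS}_\beta]$ to $X^3$. Let
$A_0$ be the class of the small diagonal, and let $A_\beta=0$ for all remaining
$\beta$.

Let $Q$ be the ring of formal series in symbols $q^\beta$, for $\beta$
effective, with integer coefficients and $q^\beta q^{\beta'}=q^{\beta+\beta'}$.
The \emph{quantum product} is the $Q$-bilinear product on $H^*(X)\otimes Q$
determined by
\begin{equation}\label{def}
(x*y)\cdot z=\sum_\beta \bigl(A_\beta\cdot(x\otimes y\otimes z)\bigr)q^\beta .
\end{equation}
The right side is symmetric in $x,y,z$, since permuting the $P_i$ preserves
$\cS_\beta$.

\section{Relevant classes and their degrees}
\label{secrel}

Let $S$ be any Del Pezzo surface. Thus $h=-K_S$ is ample, and $d=h^2$ is the
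degree of $S$. A \emph{line} on $S$ is a $(-1)$-curve. We use the following
classical facts \cite[Chapter 8]{D}.
\begin{itemize}
\item $S$ is rational, with topological Euler number $12-d$. It is strict if
and only if $d\ge3$, and then $h$ embeds it in $\PP^d$.
\item Contracting a line gives a Del Pezzo surface of degree $d+1$. If $d\ge2$,
blowing up a general point gives one of degree $d-1$.
\item If $d=2$, then $S$ is the plane blown up at seven points, with
$h=3H-\sum E_i$ in the usual basis. Its lines are the $28$ classes $E_i$ and
$H-E_i-E_j$, together with the $28$ classes obtained by subtracting these
from $h$.
\end{itemize}

A class $\beta\in\Pic S$ has \emph{degree} $k(\beta)=h\cdot\beta$ and
arithmetic \emph{genus} $g(\beta)=1+\frac12(\beta^2-k(\beta))$, so that
\begin{equation}\label{genus}
g(\beta_1+\beta_2)=g(\beta_1)+g(\beta_2)+\beta_1\cdot\beta_2-1 .
\end{equation}
Since $h^\perp$ is negative definite, only finitely many classes have a given
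degree and genus.

Suppose that $k(\beta)\ge1$. Riemann--Roch gives $\chi(\beta)=k(\beta)+g(\beta)$
and $\chi(\beta-h)=g(\beta)$, and in both cases $H^2$ vanishes by Serre
duality. Hence
\begin{gather}
\dim|\beta|\ge k(\beta)+g(\beta)-1, \label{RR}\\
g(\beta)\ge1\ \Longrightarrow\ \beta-h\text{ is effective (possibly zero).}
\label{adj}
\end{gather}
Equality holds in \eqref{RR} if $|\beta|$ contains an integral curve $C$,
because $H^1(\mathcal O_S)=0$ and $H^1(\mathcal O_C(C))$ is dual to
$H^0(\mathcal O_C(-h))=0$.

\begin{lemma}\label{low}
Let $\beta\in\Pic S$ satisfy $1\le k(\beta)\le d+1$ and $g(\beta)\ge0$.
\begin{itemize}
\item[(a)] If $k(\beta)=1$, then $\beta$ is the class of an integral curve.
Either this is a line, or $d=1$ and $\beta=h$.
\item[(b)] If $g(\beta)\ge1$, then either $g(\beta)=1$ and $\beta$ is $h$ or
$h+E$ for a line $E$, or else $g(\beta)=2$, $d=1$ and $\beta=2h$.
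\item[(c)] If $g(\beta)=0$, then $|\beta|$ has dimension $k(\beta)-1$ and its
general member is a smooth rational curve.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The class is effective by \eqref{RR}, and an effective divisor of degree
one is integral. If its genus is $0$, it is a line. Otherwise $\beta-h$ is
effective of degree $1-d\le0$, and so is zero.

(b) Here $\beta-h$ is effective of degree at most one. So it is zero or one of
the classes in (a), and \eqref{genus} gives the genus.

(c) Consider a member $C_1+\dots+C_r$ with $r\ge2$ and each $C_i$ integral. If
some $C_i$ had positive genus, then $C_i-h$ and hence $\beta-h$ would be
effective, and the proof of (b) would give $g(\beta)\ge1$. So
$\dim|C_i|=k(C_i)-1$ for all $i$. The non-integral members therefore form
finitely many families of dimension at most $k(\beta)-2$. By \eqref{RR} the
general member is integral, and both assertions follow.
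\end{proof}

Note that $h+E$ is the pullback of the anticanonical class under the
contraction of $E$. For a class of genus at most one on any Del Pezzo surface,
put
\[
n(\beta)=\begin{cases}0&\text{if }g(\beta)<0,\\ 1&\text{if }g(\beta)=0,\\
12&\text{if }g(\beta)=1.\end{cases}
\]
On a strict surface we have $4\le d+1$, so by Lemma \ref{low}(b) the number
$n(\beta)$ is defined whenever $1\le k(\beta)\le4$.

\begin{lemma}\label{degrees}
A nonzero class $\beta$ on a strict Del Pezzo surface $X$ is relevant if and
only if $1\le k(\beta)\le4$ and $g(\beta)\ge0$. In that case
$\overline{\cR}_\beta\subset|\beta|$ is irreducible, of dimension $k(\beta)-1$
and degree $n(\beta)$.
\end{lemma}

\begin{proof}
Write $k=k(\beta)$ and $g=g(\beta)$. If $C\in\cR_\beta$, then $k\ge1$, and $C$
has $g\ge0$ nodes. Near $C$, keeping a node is one analytic equation on
$|\beta|$, namely the vanishing of the critical value of a local equation. So
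$\dim\cR_\beta\ge\dim|\beta|-g=k-1$, and relevance forces $k\le4$.

Conversely, let $1\le k\le4$. If $g=0$, apply Lemma \ref{low}(c). If $g=1$,
then by Lemma \ref{low}(b) the system $|\beta|$ is the pullback of the system
of hyperplane sections of a Del Pezzo surface $X'\subset\PP^k$ of degree $k$.
Here $X'$ is $X$ or the contraction of a line of $X$.

A general pencil of hyperplane sections is a Lefschetz pencil
\cite[\S2.1]{V}: it has $k$ simple base points, and each singular member has
exactly one singular point, a node. Such a member is irreducible. Otherwise,
being connected, it would consist of two curves meeting once. One of them would
have genus one by \eqref{genus} and degree less than $k$, contrary to
\eqref{adj} on $X'$. Blowing up the base points thus gives a genus one
fibration whose singular fibers are nodal rational curves, each of Euler number
one. Their number is the Euler number of the total space, $(12-k)+k=12$.

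The dual variety of $X'$, which is irreducible, is therefore a hypersurface of
degree $12$ whose general point is a nodal rational curve. Since it is not a
hyperplane, this curve misses the image of the contracted line, if there is
one. Hence the dual variety is $\overline{\cR}_\beta$.
\end{proof}

\section{The multiplication table}
\label{secform}

Write $\beta(D)=\beta\cdot D$ for $D\in\Pic X$, and $\beta(p)=1$. For $r=2,3$
and $x_i\in\Pic X\cup\{p\}$, set
\[
\langle x_1,\dots,x_r\rangle_\beta=
\begin{cases}
n(\beta)\,\beta(x_1)\cdots\beta(x_r)
 &\text{if exactly $k(\beta)-1$ of the $x_i$ equal $p$,}\\
0&\text{otherwise.}
\end{cases}
\]

\begin{proposition}\label{product}
The class $1$ is an identity for $*$, and for $x,y\in\Pic X\cup\{p\}$,
\[
x*y=(x\cdot y)\,p+\sum_{\beta\ne0}
\bigl(\langle x,y\rangle_\beta\,\beta+\langle x,y,p\rangle_\beta\,1\bigr)q^\beta .
\]
\end{proposition}

\begin{proof}
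The diagonal contributes the cup product. Let $\beta\neq0$ be relevant, and let
$\eta$ be the hyperplane class of $|\beta|$. On
$\overline{\cR}_\beta\times X^3$, the condition $P_i\in C$ defines a divisor of
class $\eta+\mathrm{pr}_i^*\beta$. The intersection of these three divisors is
the triple fiber product of the universal curve. It is flat over
$\overline{\cR}_\beta$ with integral general fiber, so it is integral and equals
$\overline{\cS}_\beta$.

Integrating $(\eta+\beta)x$ over $X$ gives $0$, $\beta\cdot x$ or $\eta$,
according as $x$ is $1$, a divisor or $p$. By Lemma \ref{degrees}, the integral
of $\eta^j$ over $\overline{\cR}_\beta$ is $n(\beta)$ for $j=k(\beta)-1$ and
zero otherwise. So $A_\beta\cdot(x\otimes y\otimes z)$ vanishes if an argument
is $1$, and equals $\langle x,y,z\rangle_\beta$ for arguments in
$\Pic X\cup\{p\}$. For irrelevant $\beta\ne0$ both quantities are zero. Since
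$\langle x,y,z\rangle_\beta=\langle x,y\rangle_\beta(\beta\cdot z)$ for a
divisor $z$, the proposition follows from \eqref{def}.
\end{proof}

\section{An identity for classes of degree two}
\label{secid}

Let $Y$ be a Del Pezzo surface, not necessarily strict, and let
$\gamma\in\Pic Y$ have $k(\gamma)=2$ and $g(\gamma)\le1$. A \emph{splitting} of
$\gamma$ is an ordered pair $(\gamma_1,\gamma_2)$ of classes of degree one and
nonnegative genus with sum $\gamma$. Both are classes of integral curves, by
Lemma \ref{low}(a). The \emph{weight} of the splitting is
\[
w=n(\gamma_1)\,n(\gamma_2)\,(\gamma_1\cdot\gamma_2).
\]

\begin{proposition}\label{key}
For all $u,v\in\Pic Y$ orthogonal to $\gamma$,
\[
n(\gamma)\,(u\cdot v)+\frac12\sum_{\text{splittings}}
w\,(u\cdot\gamma_1)(v\cdot\gamma_1)=0 .
\]
\end{proposition}

\begin{proof}
The left side is a symmetric bilinear form, so we may take $v=u$. Since
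$u\cdot\gamma_2=-u\cdot\gamma_1$, a splitting and its reverse contribute
equally, and one with $\gamma_1=\gamma_2$ contributes nothing. We must
therefore show that
\[
\sigma:=\sum w\,(u\cdot\gamma_1)^2\quad\text{equals}\quad -n(\gamma)\,u^2,
\]
where the sum runs over unordered splittings with $\gamma_1\ne\gamma_2$. These
have $\gamma_1\cdot\gamma_2\ge0$. If $g(\gamma)<0$, then \eqref{genus} forces
$\gamma_1\cdot\gamma_2=0$, and both sides vanish.

Suppose that $g(\gamma)=0$. Then $\gamma^2=0$, so by Lemma \ref{low}(c) the
pencil $|\gamma|$ defines a morphism $Y\to\PP^1$ with smooth rational general
fiber. The unordered splittings are its singular fibers. In each of them
$\gamma\cdot\gamma_i=0$, so $\gamma_i\ne h$. Thus $\gamma_1$ and $\gamma_2$ are
lines meeting once, and $w=1$. Contracting one line $E_j$ of each singular
fiber leaves a $\PP^1$-bundle, on which every class orthogonal to the fiber is
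a multiple of it. Hence $u=t\gamma-\sum_j(u\cdot E_j)E_j$ for some $t$, and
\[
u^2=-\sum_j(u\cdot E_j)^2=-\sigma .
\]

Suppose that $g(\gamma)=1$, so that $\gamma$ is $h$ or $h+E$ by Lemma
\ref{low}(b). If $\gamma=h$, then $Y$ has degree two. There are $28$ unordered
splittings, each of weight $2$, and each contains exactly one of the classes
$E_i$ and $H-E_i-E_j$. Write $u=sH-\sum_{i=1}^7m_iE_i$, so that
$\sum m_i=3s$. Then
\begin{align*}
\tfrac12\sigma&=\sum_i m_i^2+\sum_{i<j}(s-m_i-m_j)^2\\
&=21s^2-12s\sum m_i+\Bigl(\sum m_i\Bigr)^2+6\sum m_i^2
=-6s^2+6\sum m_i^2=-6u^2 .
\end{align*}
If $\gamma=h+E$, contract $E$ to get a surface $Y'$ of degree two, and write
$u=u'+tE$ with $u'$ pulled back from $Y'$. The splitting $\{E,h\}$ has weight
$12$ and contributes $12t^2$. In any other splitting the numbers
$\gamma_i\cdot E$ are nonnegative with sum zero. So the other splittings are
exactly the pullbacks of the splittings of $-K_{Y'}$, and they contribute
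$-12u'^2$ by the computation just made. Thus $\sigma=-12(u'^2-t^2)=-12u^2$.
\end{proof}

\section{Associativity for strict Del Pezzo surfaces}
\label{secassoc}

Return to the strict surface $X$. Fix $\beta\in\Pic X$ and classes
$x_1,\dots,x_4$, each of which is $1$, a divisor class or $p$. Let $T(ij|lm)$
be the coefficient of $q^\beta$ in $(x_i*x_j)\cdot(x_l*x_m)$. The symmetry of
\eqref{def} gives
\begin{align*}
((x_1*x_2)*x_3)\cdot x_4&=(x_1*x_2)\cdot(x_3*x_4),\\
(x_1*(x_2*x_3))\cdot x_4&=(x_1*x_4)\cdot(x_3*x_2).
\end{align*}
Associativity therefore takes its usual four-point form: for all such choices,
\begin{equation}\label{wdvv}
T(12|34)=T(14|32).
\end{equation}
By the same symmetry, this holds if some $x_i$ is $1$, if $x_1=x_3$, or if
$x_2=x_4$. So we may assume that no $x_i$ is $1$, and that
$I=\{i: x_i=p\}$ has at most two elements. Proposition \ref{product} gives
\begin{multline}\label{T}
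T(12|34)=(x_1\cdot x_2)\langle x_3,x_4,p\rangle_\beta
+(x_3\cdot x_4)\langle x_1,x_2,p\rangle_\beta\\
+\sum_{\beta_1+\beta_2=\beta}(\beta_1\cdot\beta_2)
\langle x_1,x_2\rangle_{\beta_1}\langle x_3,x_4\rangle_{\beta_2}.
\end{multline}
Every term here and in $T(14|32)$ vanishes unless $k(\beta)=|I|+2$, so we
assume this as well. In particular $g(\beta)\le1$.

Now blow up one general point of $X$ for each $i\in I$, and call the
exceptional curve $e_i$. Since $X$ has degree at least three, the result is a
Del Pezzo surface $Y$. Regard $\Pic X$ as a subgroup of $\Pic Y$ by pullback,
and set
\[
\gamma=\beta-\sum_{i\in I}e_i,\qquad
D_i=\begin{cases}e_i&\text{if }i\in I,\\ x_i&\text{if }i\notin I.\end{cases}
\]
Subtracting $r$ distinct $e_i$ from a class of $X$ lowers its degree and its
square by $r$, and so preserves its genus. Hence $k(\gamma)=2$,
$g(\gamma)\le1$ and $n(\gamma)=n(\beta)$.

\begin{lemma}\label{blowup}
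With this notation,
\begin{multline*}
T(12|34)=n(\gamma)\bigl[(D_1\cdot D_2)(D_3\cdot\gamma)(D_4\cdot\gamma)
+(D_3\cdot D_4)(D_1\cdot\gamma)(D_2\cdot\gamma)\bigr]\\
+\sum_{\text{splittings}}w\,(D_1\cdot\gamma_1)(D_2\cdot\gamma_1)
(D_3\cdot\gamma_2)(D_4\cdot\gamma_2).
\end{multline*}
\end{lemma}

\begin{proof}
We have $D_i\cdot\gamma=\beta(x_i)$, and $D_i\cdot D_j=x_i\cdot x_j$ for
$i\ne j$. So the first two terms agree with those of \eqref{T}.

To compare the sums, put $I_1=I\cap\{1,2\}$ and $I_2=I\cap\{3,4\}$. A pair
$(\beta_1,\beta_2)$ can contribute to \eqref{T} only if $k(\beta_s)=|I_s|+1$
and $g(\beta_s)\ge0$ for $s=1,2$. For such a pair, the classes
\begin{equation}\label{match}
\gamma_s=\beta_s-\sum_{i\in I_s}e_i\qquad(s=1,2)
\end{equation}
form a splitting of $\gamma$. It makes the same contribution, since
$n(\gamma_s)=n(\beta_s)$ and $\gamma_1\cdot\gamma_2=\beta_1\cdot\beta_2$, and
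since each factor $D_i\cdot\gamma_s$ equals $\beta_s(x_i)$. Distinct pairs give
distinct splittings.

Conversely, take a splitting with nonzero contribution, and let $i\in I_s$.
Each of $\gamma_1,\gamma_2$ has nonzero intersection with two of the $D_j$,
whereas $e_i$ is orthogonal to $D_j$ for all $j\ne i$. So neither equals $e_i$.
The integers $e_i\cdot\gamma_1$ and $e_i\cdot\gamma_2$ are therefore
nonnegative, and their sum is $e_i\cdot\gamma=1$. Now $e_i\cdot\gamma_s$ is a
factor of the contribution, so it is $1$ and the other is $0$. Thus the
splitting has the form \eqref{match}.
\end{proof}

\begin{example}
Let $X$ be a cubic surface, $\beta=-K_X$ and $I=\{1\}$. Then $Y$ has degree two
and $\gamma=-K_Y$. The $27$ ways of writing $\beta$ as a line plus a conic
account for $27$ of the $28$ unordered splittings of $\gamma$. The last one,
$\{e_1,\gamma-e_1\}$, contributes zero.
\end{example}

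\begin{theorem}[Crauder--Miranda]
On every strict Del Pezzo surface, that is, on $\PP^2$, $\mathbb F_0$ and
$X_1,\dots,X_6$, the product $*$ satisfies the associative law.
\end{theorem}

\begin{proof}
We prove \eqref{wdvv} in the setting above. The classes
\[
u=(D_3\cdot\gamma)D_1-(D_1\cdot\gamma)D_3,\qquad
v=(D_4\cdot\gamma)D_2-(D_2\cdot\gamma)D_4
\]
are orthogonal to $\gamma$. Lemma \ref{blowup}, with the indices $2$ and $4$
exchanged, also computes $T(14|32)$. The difference of the two square brackets
is $u\cdot v$. For a splitting, write $a_i=D_i\cdot\gamma_1$ and
$b_i=D_i\cdot\gamma_2$. Then
\begin{align*}
(u\cdot\gamma_1)(v\cdot\gamma_1)&=(a_1b_3-b_1a_3)(a_2b_4-b_2a_4)\\
&=(a_1a_2b_3b_4-a_1a_4b_3b_2)+(b_1b_2a_3a_4-b_1b_4a_3a_2).
\end{align*}
Reversing the splitting preserves $w$ and exchanges the two parentheses on the
last line. Hence
\[
T(12|34)-T(14|32)=n(\gamma)\,(u\cdot v)
+\frac12\sum_{\text{splittings}}w\,(u\cdot\gamma_1)(v\cdot\gamma_1),
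\]
which is zero by Proposition \ref{key}.
\end{proof}

\begin{thebibliography}{CM}

\bibitem[B]{B} K. Behrend, \emph{Gromov--Witten invariants in algebraic
geometry}, Invent. Math. \textbf{127} (1997), 601--617.

\bibitem[CH]{CH} L. Caporaso and J. Harris, \emph{Enumerating rational curves:
the rational fibration method}, Compositio Math. \textbf{113} (1998), 209--236;
arXiv:alg-geom/9608023.

\bibitem[CM]{CM} B. Crauder and R. Miranda, \emph{Quantum cohomology of
rational surfaces}, in: The Moduli Space of Curves, Progr. Math. \textbf{129},
Birkh\"auser, 1995; arXiv:alg-geom/9410028.

\bibitem[D]{D} I. Dolgachev, \emph{Classical Algebraic Geometry: A Modern
View}, Cambridge University Press, 2012.

\bibitem[G]{G} A. Gathmann, \emph{Gromov--Witten invariants of blow-ups},
J. Algebraic Geom. \textbf{10} (2001), 399--432; arXiv:math/9804043.

\bibitem[GP]{GP} L. G\"ottsche and R. Pandharipande, \emph{The quantum
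cohomology of blow-ups of $\PP^2$ and enumerative geometry}, J. Differential
Geom. \textbf{48} (1998), 61--90; arXiv:alg-geom/9611012.

\bibitem[KM]{KM} M. Kontsevich and Yu. Manin, \emph{Gromov--Witten classes,
quantum cohomology, and enumerative geometry}, Comm. Math. Phys. \textbf{164}
(1994), 525--562.

\bibitem[K]{K} A. Kresch, \emph{Associativity relations in quantum cohomology},
Adv. Math. \textbf{142} (1999), 151--169; arXiv:alg-geom/9703015.

\bibitem[LT]{LT} J. Li and G. Tian, \emph{Virtual moduli cycles and
Gromov--Witten invariants of algebraic varieties}, J. Amer. Math. Soc.
\textbf{11} (1998), 119--174.

\bibitem[RT]{RT} Y. Ruan and G. Tian, \emph{A mathematical theory of quantum
cohomology}, J. Differential Geom. \textbf{42} (1995), 259--367.

\bibitem[V]{V} C. Voisin, \emph{Hodge Theory and Complex Algebraic Geometry
II}, Cambridge University Press, 2003.

\end{thebibliography}
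\end{document}
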